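\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\DSBS}{\mathsf{DSBS}}
\newcommand{\SBES}{\mathsf{SBES}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cube}{\{-1,1\}^n}
\allowdisplaybreaks

\title{When Majority Wins:\\ Exact Thresholds and Dimension-Free Bounds\\ for Correlation Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ``Majority is Least Stable'' conjecture and the ``Non-Interactive Correlation Distillation for Erasures'' conjecture each assert that Majority on $n$ bits is extremal. Kamath, Kumar and Manurangsi showed that, for odd $n\ge5$, each is true only in a parameter window of width $\Theta(1/n^2)$. We find these windows exactly, for every odd $n\ge5$. Both are determined by the same root of an explicit polynomial, and for erasures no unateness assumption is needed.

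We also prove the refined versions of both conjectures, in which Majority is replaced by its Gaussian limit, on a parameter interval that does not depend on $n$. This solves correlation distillation for the erasure source at all sufficiently high erasure rates, and gives the sharp form of Peres's theorem at all sufficiently low noise rates.
\end{abstract}

\section{Introduction}

In \emph{Non-Interactive Correlation Distillation (NICD)}, two players hold strings $x$ and $y$ whose coordinate pairs $(x_i,y_i)$ are independent samples from a source $P$. They choose mean-zero functions $f,g$ with values in $[-1,1]$, and want $\Ex[f(x)g(y)]$ to be large. We write $\rho^\star(P)$ for the supremum over all lengths $n$ and all such $f,g$. Two sources concern us, and in both of them $x$ is uniform on $\cube$.

\subsection{Bit Flips and the ``Majority is Least Stable (MLS)'' Conjecture}

In the doubly symmetric binary source $\DSBS_\rho$, each bit of $x$ is flipped with probability $(1-\rho)/2$ to produce $y$. The \emph{noise stability} of $f$ is $\Stab_\rho[f]:=\Ex[f(x)f(y)]$. A \emph{linear threshold function} (LTF) is a Boolean function of the form $\sign(w_0+w\cdot x)$. The MLS conjecture of \citet{BKS} says that, for odd $n$, no unbiased LTF is less stable than $\Maj_n(x):=\sign(\sum_i x_i)$. It is true for $n\le3$ \citep{BS} and false for each odd $n\ge5$ \citep{Gopi}.

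\subsection{Erasures and the ``NICD for Erasures (NICD-E)'' Conjecture}

In the symmetric binary erasure source $\SBES_p$, considered by \citet{Yang}, we have $y_i=x_i$ with probability $p$ and $y_i=0$ otherwise. The best response to $f$, if its mean is left unconstrained, achieves
\[
\Phi_p[f]:=\Ex_y\big|\Ex[f(x)\mid y]\big|.
\]
\citet{OW} proved that dictators maximize $\Phi_p$ among unbiased functions when $p\ge1/2$. The NICD-E conjecture says that $\Maj_n$ does so when $p<1/2$. \citet{IX} refuted it at $n=5$, $p=0.4$.

\subsection{Our Contributions}

Our starting point is the work of \citet{KKM}. With $\rho=1-2p$, they show that both conjectures fail for $(4+o(1))/n^2<p<1/2$, and hold for unate functions when $p<(4-o(1))/n^2$. For NICD-E over all unbiased functions, their positive range is $p<(2-o(1))/n^2$.

\paragraph{Where exactly is Majority optimal?}
For each odd $n\ge5$ we give an algebraic number $p_n$ such that each conjecture holds if and only if $p\le p_n$ (Theorem~\ref{thm:exact}). This closes both the factor-two gap and the lower-order gaps. For example, the NICD-E threshold for $n=5$ was placed between $1/14$ and $2/5$ by their main theorems, and it equals $(5-\sqrt5)/10$.

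\paragraph{What is optimal when the noise is constant?}
For fixed $p<1/2$, the original conjectures fail for all large $n$. \citet{KKM} therefore state refined conjectures, which compare $f$ with the limit of $\Maj_n$ as $n\to\infty$. We prove both for all $n$ and all $p\le p_0$, where $p_0>0$ is an absolute constant (Theorem~\ref{thm:refined}).

\subsection{Related Work \& Discussion}

\paragraph{Dimension-free bounds.}
The results of \citet{Wit} give $\frac2\pi\arcsin\sqrt p\le\rho^\star(\SBES_p)\le\sqrt p$. \citet{Mossel} showed that low-influence functions exceed the lower bound by at most an error that vanishes with the influences. \citet{Peres} showed that flipping each bit with probability $p$ changes the value of an LTF with probability at most $(\sqrt{2/\pi}+o(1))\sqrt p$ as $p\to0$, while large majorities give $(2/\pi+o(1))\sqrt p$. Theorem~\ref{thm:refined} removes this factor of $\sqrt{\pi/2}$. It has no error term and no hypothesis on influences. We know of no earlier proof of either refined conjecture at any fixed $p\in(0,1/2)$.

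\paragraph{Techniques.}
Expanding in the number of unerased bits and normalizing the first level follows \citet{IX} and \citet{KKM}. Comparing two completions of a partial input is in the spirit of \citet{OW} and \citet{Peres}. We estimate first absolute moments by the integral formula used by \citet{Haa}, which \citet{HT} applied to variables with an atom at zero. For Rademacher sums, a form of the first estimate in Lemma~\ref{lem:smooth} was proved by \citet{Yu} using Stein's method. Lemma~\ref{lem:local} is a stability statement in the spirit of the Gaussian one of \citet{Eldan}. Passing from first-level stability to exact optimality at small correlation is also the strategy of \citet[Theorem~1]{KD}, for a different problem.

\paragraph{What remains open.}
Our constant $p_0$ is effective but small, and we have not computed it. We do not settle the refined conjectures for $p_0<p<1/2$. Letting $p\to1/2$ in either one would give the conjectured lower bound $2/\pi$ on the first-level Fourier weight of unbiased LTFs; see \citet{FW} for recent progress. Also, our MLS results concern LTFs, as the conjecture does. For the noise stability of other unate functions we do not improve on \citet{KKM}.

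\section{Correlation Distillation Conjectures}

For odd $n$ we always write $h=(n-1)/2$. Let $e\in\cube$ have its first $h+1$ entries equal to $1$ and the rest equal to $-1$. The counterexample $g_n$ of \citet{Gopi} is obtained from $\Maj_n$ by negating the values at $e$ and $-e$. It is an unbiased LTF, with weight $h-1$ on the first $h+1$ coordinates and weight $h$ on the others. The best previous bounds are as follows.

\begin{theorem}[\citealp{KKM}]
Let $n\ge5$ be odd and $\rho=1-2p$. The function $g_n$ violates MLS and NICD-E when $\frac{4}{(n-3)^2+6}<p<\frac12$. Both inequalities hold for unbiased unate functions when $p<\frac4{(n+7)(n-1)}$, and NICD-E holds for all unbiased functions when $p<\frac2{(n+2)(n-1)}$.
\end{theorem}

The refined conjectures read as follows.

\begin{conjecture}[Refined MLS; \citealp{Gopi,KKM}]
Every unbiased LTF $f$ has $\Stab_\rho[f]\ge\frac2\pi\arcsin\rho$ for $0<\rho<1$.
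\end{conjecture}

\begin{conjecture}[Refined NICD-E; \citealp{KKM}]
Every unbiased Boolean function $f$ has $\Phi_p[f]\le\frac2\pi\arcsin\sqrt p$ for $0<p<1/2$.
\end{conjecture}

We use standard Fourier notation \citep{ODbook}, with $W^k:=\sum_{|S|=k}\hat f(S)^2$, and we set $\sign(0)=0$.

\section{Our Results}

For odd $n\ge5$, define
\[
P_n(r):=\sum_{k=1}^{n-1}d_kr^k,\qquad d_k:=(-1)^k\binom{h}{\lfloor k/2\rfloor}^2 .
\]
By Lemma~\ref{lem:root} below, $P_n$ has exactly one root $r_n$ in $(0,1)$, and
\[
p_n:=\frac{r_n}{1+r_n}=\frac{4}{(n-1)^2+1+O(1/n)} .
\]
The first values are $p_5\approx0.2764$, $p_7\approx0.1111$ and $p_9\approx0.0622$.

\begin{theorem}\label{thm:exact}
For every odd $n\ge5$ and $p\in(0,1/2)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Stab_{1-2p}[f]\ge\Stab_{1-2p}[\Maj_n]$ for all unbiased LTFs $f$ on $n$ bits.
\item[(ii)] $\Phi_p[f]\le\Phi_p[\Maj_n]$ for all unbiased $f:\cube\to\{-1,1\}$.
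\item[(iii)] $p\le p_n$.
\end{enumerate}
For $p<p_n$, equality in (i) or (ii) forces $f$ to be $\Maj_n$ up to negating inputs.
\end{theorem}

Our second theorem establishes the refined conjectures in a range independent of $n$.

\begin{theorem}\label{thm:refined}
There are absolute constants $p_0,c>0$ such that the following hold for all $n\ge1$ and $p\in(0,p_0]$.
\begin{enumerate}
\item[(i)] Every LTF $f$, biased or not, satisfies $\Stab_\rho[f]>\frac2\pi\arcsin\rho$ at $\rho=1-2p$.
\item[(ii)] Every $f:\cube\to[-1,1]$ with $\Ex f=0$ satisfies
\[
\Phi_p[f]\le\frac2\pi\arcsin\sqrt p-c\sqrt p\,\min\Big\{1,\frac1{np}\Big\}.
\]
\end{enumerate}
Consequently $\rho^\star(\SBES_p)=\frac2\pi\arcsin\sqrt p$, and no finite $n$ attains this value.
\end{theorem}

\section{Where exactly is Majority optimal? (Proof of Theorem~\ref{thm:exact})}\label{sec:exact}

We split the gap $\Phi_p[f]-\Phi_p[\Maj_n]$ among the points where $f$ and $\Maj_n$ differ. A point in one of the two middle layers contributes as it does for $g_n$, and any other point contributes a loss. Pairs of points can produce an extra gain. The main step is to pay for this gain with cancellations that occur when just two bits are revealed. This section completes the proof for $n\ge9$; the two remaining dimensions are finished in Section~\ref{sec:small}.

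\subsection{Useful Lemmata}

\begin{lemma}\label{lem:root}
There is $r_n\in(0,1)$ such that $P_n<0$ on $(0,r_n)$ and $P_n>0$ on $(r_n,1)$. We have $r_5=(3-\sqrt5)/2$, $r_7<0.126$, and $r_n<1/(h^2-1)$ for $n\ge9$. Moreover, $1/p_n=h^2+\frac14+O(1/h)$.
\end{lemma}

\begin{proof}
Multiplying out shows that $P_n(r)=(1-r)r^2H(r)$, where
\[
H(r)=h^2-1-\frac1r-r+\sum_{i=2}^{h-1}\Big(\tbinom hi^2-1-r\Big)r^{2i-2}.
\]
On $(0,1]$, the function $-1/r-r$ and each summand are strictly increasing. Also $H(0^+)=-\infty$ and $H(1)\ge h^2-3>0$. This proves the first assertion. For $h=2$, the root solves $r^2-3r+1=0$. For $h=3$, we have $H(0.126)>0.06$. For $h\ge4$ and $r=1/(h^2-1)$, we have $H(r)\ge-r+(\binom h2^2-2)r^2>0$.

Finally, $H(r_n)=0$ and $r_n=O(h^{-2})$ give $1/r_n=h^2+O(1)$. Hence the summand $i=2$ is $\frac14+O(1/h)$, and the later ones total $O(h^{-2})$. Now use $1/p_n=1+1/r_n$.
\end{proof}

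For $y\in\{-1,0,1\}^n$, let $|y|$ be the size of its support and let $s(y):=\sum_iy_i$. Let $Q_y\subseteq\cube$ be the subcube of points that agree with $y$ on its support. Given a Boolean function $f$, put
\[
F(y):=\sum_{x\in Q_y}f(x),\qquad M(y):=\sum_{x\in Q_y}\Maj_n(x).
\]
Note that $\sign M(y)=\sign s(y)$. The map $x\mapsto2y-x$ negates the erased coordinates and is an involution of $Q_y$. The next lemma uses it to link the two problems.

\begin{lemma}\label{lem:reflect}
For every Boolean $f$ and every $y$,
\begin{align}
-F(y)&\le\#\{x\in Q_y:f(x)=f(2y-x)=-1\},\label{eq:neg}\\
|F(y)|&\le\#\{x\in Q_y:f(x)=f(2y-x)\}.\label{eq:abs}
\end{align}
If $f$ is an unbiased LTF, then \eqref{eq:abs} is an equality, and $\Stab_{1-2p}[f]=1-2\Phi_p[f]$.
\end{lemma}

\begin{proof}
Both inequalities follow from $F(y)=\frac12\sum_{x\in Q_y}(f(x)+f(2y-x))$.

Let $f=\sign(w_0+w\cdot x)$ be unbiased. The function $f(x)+f(-x)$ has mean zero and never takes both signs, so $f$ is odd. Thus $w\cdot x\pm w_0$ both have sign $f(x)$, and $f(x)=\sign(w\cdot x)$. Whenever $f(x)=f(2y-x)$, the common value is therefore $\sign(w\cdot y)$, which gives equality in \eqref{eq:abs}. Hence $\Phi_p[f]=\Pr[f(x)\ne f(x-2y)]$ under $\SBES_p$. The point $x-2y$ is $x$ with each bit flipped independently with probability $p$.
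\end{proof}

\subsection{Decomposition of the Gap}

Fix an unbiased Boolean $f$. Negating inputs does not change $\Phi_p$, so we assume $\hat f(i)\ge0$ for all $i$, and also $f\ne\Maj_n$. With $r:=p/(1-p)$,
\begin{equation}\label{eq:gap}
\Phi_p[f]-\Phi_p[\Maj_n]=\frac{(1-p)^n}{2^{n-1}}\sum_{k=1}^{n-1}r^k\Delta_k,
\qquad\Delta_k:=\frac12\sum_{|y|=k}\big(|F(y)|-|M(y)|\big).
\end{equation}
The terms $k=0$ and $k=n$ vanish because both functions are unbiased and Boolean.

Let $E_\pm:=\{x:\Maj_n(x)=\pm1,\ f(x)=\mp1\}$ and $E:=E_+\cup E_-$. Unbiasedness gives $|E_+|=|E_-|=:N\ge1$. Call $x$ \emph{central} if $|s(x)|=1$. Let $m$ be the number of central points of $E$, and let $U$ be the set of its other points. Replacing $f(x)$ by $-f(-x)$ exchanges the roles of $E_+$ and $E_-$, and we use this symmetry freely. Since $\hat f(i)\ge0$,
\begin{equation}\label{eq:level1}
\Delta_1=\frac12\sum_xs(x)\big(f(x)-\Maj_n(x)\big)=-m-\sum_{x\in U}|s(x)|.
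\end{equation}

Three quantities describe the higher levels.
\begin{itemize}
\item With $N_\pm(y):=|E_\pm\cap Q_y|$, the \emph{cancellation} is
$K:=\sum_{|y|=2,\,s(y)=0}\min\{N_+(y),N_-(y)\}$.
\item $B_k^\pm$ is the number of ordered pairs of central points of $E_\pm$ that agree in exactly $k$ coordinates. It is zero for even $k$.
\item For $x\in E_+\cap Q_y$, the \emph{charge} is
\[
c(x,y):=\begin{cases}1&\text{if }s(y)\le0,\\
\sign(s(x)-s(y))&\text{if }s(y)>0,\ F(y)<0\text{ and }x\in U,\\
-1&\text{otherwise.}\end{cases}
\]
For $x\in E_-\cap Q_y$, use the same definition with $s$ and $F$ negated. Let $c_k(x)\le\binom nk$ be the sum of $c(x,y)$ over those $y$ with $|y|=k$ and $x\in Q_y$.
\end{itemize}

\begin{lemma}\label{lem:levels}
For $2\le k\le n-1$,
\[
\Delta_k\le d_km+\sum_{x\in U}c_k(x)+B_k^++B_k^--2K\cdot\mathbf 1[k=2].
\]
\end{lemma}

\begin{proof}
We have $F(y)=M(y)-2N_+(y)+2N_-(y)$. If $s(y)=0$, then $y$ contributes
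\[
N_+(y)+N_-(y)-2\min\{N_+(y),N_-(y)\}
\]
to $\Delta_k$. If $s(y)>0$, it contributes $N_-(y)-N_+(y)+\max\{0,-F(y)\}$.

Suppose $s(y)>0$ and $F(y)<0$, and consider a pair $x,x'=2y-x$ counted in \eqref{eq:neg}. It accounts for two units there, and $s(x)+s(x')=2s(y)$. If $s(x)>s(x')$, then $s(x)>s(y)\ge1$, so $x\in U\cap E_+$; give both units to $x$. If $s(x)=s(x')\ge3$, give one unit to each point. In the remaining case both points are central points of $E_+$, and the two units are counted by $B_k^+$. Such a pair determines $y=(x+x')/2$, so it is used only once. Thus each $x\in E\cap Q_y$ is responsible for at most $c(x,y)$ in total. The case $s(y)<0$ is symmetric.

It remains to check that $c_k(x)=d_k$ for central $x\in E_+$. Set aside one positive coordinate of $x$, and match the other $h$ positive coordinates with the $h$ negative ones. Swapping matched coordinates acts on the possible supports of $y$. It reverses the charge unless the support contains equally many matched coordinates of each sign, say $i$. The surviving supports have charge $+1$ if they omit the extra coordinate ($k=2i$), and $-1$ if they contain it ($k=2i+1$). There are $\binom hi^2$ of each kind.
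\end{proof}

For $f=g_n$ and $1\le|y|\le n-1$, the subcube $Q_y$ contains at most one point of $E=\{e,-e\}$, and $M(y)$ is even. So $F(y)$ and $M(y)$ never have opposite signs, and the same count gives $\Delta_k=2d_k$ exactly. We recover the formula of \citet{KKM} in the form
\[
\Phi_p[g_n]-\Phi_p[\Maj_n]=2^{2-n}(1-p)^nP_n(r).
\]
With Lemmas~\ref{lem:root} and~\ref{lem:reflect}, this proves (ii)$\Rightarrow$(i)$\Rightarrow$(iii) in Theorem~\ref{thm:exact}. From now on we assume $r\le r_n$. We must show that $\sum_kr^k\Delta_k\le0$, with strict inequality if $r<r_n$.

\subsection{Bounds on the Gap}

Identify each point having $s(x)=1$ with its set of $h+1$ positive coordinates, and use the metric $|x\setminus x'|$ on these sets. Two such points agree in $2i+1$ coordinates exactly when they are at distance $h-i$. Each point has $D_i:=\binom{h+1}{i+1}\binom hi\le\binom n{2i+1}$ others at that distance. Put
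\[
G:=\sum_{i=1}^{h-1}D_ir^{2i+1},\qquad B^\pm:=\sum_{i=1}^{h-1}B^\pm_{2i+1}r^{2i+1}\le GN.
\]

We record some estimates for $h\ge5$. Let $T_k:=\binom nk(h^2-1)^{1-k}$. Then $T_2\le\frac{55}{24}$ and $T_3\le\frac{165}{576}$, since both decrease in $h$. For $k\ge3$ we have $T_{k+1}\le T_k/(2h+2)$. As $r\le1/(h^2-1)$, it follows that
\begin{equation}\label{eq:tails}
\binom n2r\le\frac{55}{24},\qquad\sum_{k\ge3}\binom nkr^{k-1}\le\frac5{16},\qquad\sum_{k\ge5}\binom nkr^{k-2}\le\frac5{64}\qquad(h\ge5).
\end{equation}

\begin{lemma}\label{lem:pairs}
For $n\ge7$, we have $B^++B^-\le2r^2K+G|U|$.
\end{lemma}

\begin{proof}
Let $w\in E_-$ be central. For central $x\in E_+$, let $j(x)$ be the distance from $x$ to $-w$. Then $x$ and $w$ share $j(x)$ positive and $j(x)$ negative coordinates. So they lie together in exactly $j(x)^2$ subcubes $Q_y$ with $|y|=2$ and $s(y)=0$. We claim that
\begin{equation}\label{eq:pack}
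B^+\le r^2\sum_{x\in E_+\text{ central}}j(x)^2 .
\end{equation}
Assume this for now. Sum over all $w\in E_-$, using \eqref{eq:pack} for central $w$ and $B^+\le GN$ for the others:
\[
NB^+\le r^2\sum_{|y|=2,\,s(y)=0}N_+(y)N_-(y)+GN|U\cap E_-|\le N\big(r^2K+G|U\cap E_-|\big).
\]
Adding the symmetric bound for $B^-$ gives the lemma.

\emph{Proof of \eqref{eq:pack} for $h\ge5$.} If $x,x'$ are at distance $h-i\ge1$, the triangle inequality gives $j(x)^2+j(x')^2\ge\max\{1,(h-i)^2/2\}$. Summing over ordered pairs,
\[
B^+_{2i+1}\le\frac{2D_i}{\max\{1,(h-i)^2/2\}}\sum_xj(x)^2 .
\]
Now $D_1=h^2(h+1)/2$, so \eqref{eq:tails} gives what is needed:
\[
\frac{4D_1r}{(h-1)^2}+2\sum_{i=2}^{h-1}D_ir^{2i-1}\le\frac{2h^2}{(h-1)^3}+\frac{10}{64}\le\frac{60}{64}<1.
\]

\emph{Proof of \eqref{eq:pack} for $h\in\{3,4\}$.} An unordered pair at distance $h-i$ contributes $2r^{2i-2}$ to $B^+/r^3$. Give this amount to the endpoint with larger $j$, splitting it equally in a tie. It suffices to show that each $x$ receives at most $j(x)^2/r$. Here $1/r>7.9$ for $h=3$, and $1/r>15$ for $h=4$.

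A point with $j=0$ receives nothing. Pairs with $i\ge2$ give any point at most $24r^2$ if $h=3$, and at most $120r^2+40r^4$ if $h=4$. Both are below $0.6$. The pairs with $i=1$, which are at distance $h-1$, give the following amounts.
\begin{itemize}
\item If $j(x)=1$, only partners with $j=1$ contribute. There are at most $6$ for $h=3$, and none for $h=4$. So $x$ receives at most $6$.
\item If $j(x)=2$, then four of the $1+h(h+1)$ points with $j\le1$ are at distance $1$ from $x$, and so are not partners. Hence $x$ receives at most $D_1+h(h+1)-3$, which is $27$ for $h=3$ and $57$ for $h=4$.
\item If $j(x)\ge3$, then $x$ receives at most $2D_1$, which is $36$ for $h=3$ and $80$ for $h=4$.
\end{itemize}
After adding $0.6$, each amount is below $j(x)^2/r$.
\end{proof}

For $n\ge7$, combining \eqref{eq:level1} with Lemmas~\ref{lem:levels} and~\ref{lem:pairs} yields
\begin{equation}\label{eq:master}
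\sum_{k=1}^{n-1}r^k\Delta_k\le mP_n(r)-r\sum_{x\in U}\big(|s(x)|-R(x)\big),\qquad R(x):=\sum_{k=2}^{n-1}c_k(x)r^{k-1}+\frac Gr .
\end{equation}
Since $E\neq\emptyset$, it is enough to prove $R(x)<|s(x)|$ for all $x\in U$. Recall that $|s(x)|\ge3$ on $U$. For $n\ge11$, \eqref{eq:tails} gives $R(x)\le\frac{55}{24}+2\cdot\frac5{16}<3$. For $n=9$ we have $r\le1/15$, so
\[
R(x)\le\sum_{k=2}^8\binom9kr^{k-1}+(40r^2+60r^4+20r^6)<2.814+0.179<3.
\]
This proves Theorem~\ref{thm:exact} for $n\ge9$.

\section{What is optimal when the noise is constant? (Proof of Theorem~\ref{thm:refined})}

For small $p$, the first Fourier level forces any nearly optimal pair of strategies to be close to $\sign(a\cdot x)$ and $\sign(a\cdot y)$, for a single unit vector $a$. Because $y$ is sparse, its first level falls short of the Gaussian value by a relative amount of order $\sum_ia_i^4/p$. We will show that all other deviations from the Gaussian value are a small multiple of this same quantity.

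Notation from Section~\ref{sec:exact} is not in force here. The letters $C,c$ denote positive absolute constants that may change between lines, and $Z$ is a standard Gaussian.

Let $\xi_1,\dots,\xi_n$ be independent, symmetric, finitely supported variables of variance one, and let $a\in\mathbb R^n$ be a unit vector. Put
\[
X_i:=a_i\xi_i,\quad L:=\sum_iX_i,\quad v_i:=a_i^2,\quad m_i:=\Ex X_i^4\ge v_i^2,\quad\kappa:=\sum_im_i,\quad\eps:=\sqrt\kappa .
\]
In Sections~\ref{sec:sums} and~\ref{sec:local} we assume $\kappa\le1$. For a function $u$ of $\xi$, we write $u^{=k}$ for the degree-$k$ part of its orthogonal (Efron--Stein) decomposition \citep[Section~8.3]{ODbook}. Norms and inner products are those of $L^2$.

\subsection{Useful Lemmata on Weighted Sums}\label{sec:sums}

Let $\varphi_i(t):=\Ex\cos(tX_i)$ and $\varphi:=\prod_i\varphi_i$. Applying $\cos z\le1-z^2/2+z^4/24$ to the difference of two independent copies of $tX_i$ gives
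\begin{equation}\label{eq:phi}
\varphi_i(t)^2\le1-v_it^2+m_it^4/3 .
\end{equation}

\begin{lemma}\label{lem:char}
Let $|s|,|t|\le1/\eps$ and $R:=s^2+t^2$. For $k\ge1$, let $\Gamma_k(s,t):=\langle(e^{\ii sL})^{=k},(e^{\ii tL})^{=k}\rangle$. Then
\begin{align}
|\varphi(t)-e^{-t^2/2}|&\le C\kappa t^4e^{-t^2/6},\label{eq:char0}\\
\Big|\Gamma_k(s,t)-\frac{(st)^k}{k!}e^{-R/2}\Big|&\le\kappa\Big(\frac{C|st|}k\Big)^ke^{-R/8}.\label{eq:chark}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume $st\ne0$. Let
\[
\gamma_i:=\varphi_i(s-t)-\varphi_i(s)\varphi_i(t)=\Ex[\sin(sX_i)\sin(tX_i)]+\mathrm{Cov}(\cos sX_i,\cos tX_i).
\]
Since $e^{\ii sL}$ is a product function, $\Gamma_k(s,t)/(st)^k$ is the coefficient of $\omega^k$ in $\prod_iA_i$, where
\[
A_i:=\varphi_i(s)\varphi_i(t)+\omega\gamma_i/(st).
\]
Cauchy--Schwarz and $\mathrm{Var}(e^{\ii sX_i})\le s^2v_i$ give $|\gamma_i|\le|st|v_i$. The sine term in $\gamma_i$ is within $|st|Rm_i/6$ of $stv_i$, and the covariance term has absolute value at most $s^2t^2m_i/4$. Hence $|\gamma_i/(st)-v_i|\le CRm_i$. Taylor's theorem also gives $|\varphi_i(s)\varphi_i(t)-1+v_iR/2|\le CR^2m_i$.

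Take $\omega\in\mathbb C$ with $|\omega|=k$, allowing $k=0$, and let $G_i:=\exp(v_i(\omega-R/2))$. Comparing both $A_i$ and $G_i$ with $1+v_i(\omega-R/2)$, we get $|A_i-G_i|\le Ce^k(k+R)^2m_i$. By \eqref{eq:phi}, both $|A_i|$ and $|G_i|$ are at most
\[
H_i:=\exp\big(kv_i-v_iR/2+m_iR^2/6\big).
\]
We have $H_i\ge e^{-3/8}$ because $m_i\ge v_i^2$, and $\prod_iH_i\le e^{k-R/6}$ because $\kappa R\le2$. Replacing the factors one at a time therefore gives
\[
\Big|\prod_iA_i-e^{\omega-R/2}\Big|\le C\kappa\,e^{2k}(k+R)^2e^{-R/6}.
\]
Taking $k=0$ and $s\to0$ proves \eqref{eq:char0}. Cauchy's coefficient estimate on the circle $|\omega|=k$ proves \eqref{eq:chark}.
\end{proof}

We next use the concentration inequality of \citet{Esseen}: for a real random variable $Y$, any $T>0$, and any interval $I$ of length $1/T$,
\[
\Pr[Y\in I]\le\frac CT\int_{-T}^T|\Ex e^{\ii tY}|\,dt.
\]
It lets us show that a function concentrated near the hyperplane $L=0$ has little weight on low levels. The proof avoids hypercontractivity, whose constants for $y$ deteriorate as $p\to0$.

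\begin{lemma}\label{lem:trace}
For all $\ell\ge0$, we have $\Pr[|L|\le\ell]\le C(\ell+\eps)$. Moreover, every real function $w$ of $\xi$ with $|w|\le2$ satisfies
\[
\sum_{k\ge0}2^{-k}\|w^{=k}\|^2\le C\big(\Ex[|w|\min\{|L|,1\}]+\kappa\big).
\]
\end{lemma}

\begin{proof}
Form $\xi'$ by resampling each coordinate of $\xi$ independently with probability $1/2$, and let $L':=a\cdot\xi'$. For $|t|\le1/\eps$, \eqref{eq:phi} gives
\[
\big|\Ex[e^{\ii tL'}\mid\xi]\big|\le\prod_i\frac{1+|\varphi_i(t)|}2\le\prod_i\frac{3+\varphi_i(t)^2}4\le e^{-t^2/6}.
\]
Esseen's inequality with $T=1/\eps$ yields $\Pr[|L'|\le\ell\mid\xi]\le C(\ell+\eps)$ for every $\xi$ and $\ell$. Averaging over $\xi$ proves the first claim.

The sum in the second claim equals $\Ex[w(\xi)w(\xi')]$, which is at most $S:=\Ex|w(\xi)w(\xi')|$. The same identity for $|w|$ shows that $S\ge(\Ex|w|)^2$. Since $(\xi,\xi')$ is exchangeable,
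\[
S\le4\Ex\big[|w(\xi)|\,\mathbf 1[|L'|\le|L|]\big]\le C\Ex[|w|\min\{|L|,1\}]+C\eps\sqrt S .
\]
Bounding the last term by $S/2+C\kappa$ completes the proof.
\end{proof}

To apply Lemma~\ref{lem:char}, we remove the high frequencies of the sign function. Let $V$ be an independent variable with density proportional to $(\sin(\ell/6)/\ell)^6$. It is symmetric and has a finite fourth moment, and its characteristic function $\chi$ vanishes outside $[-1,1]$. For $0<\tau\le1$, define
\begin{equation}\label{eq:sigma}
\sigma_\tau(\ell):=\Ex\sign\big(\tau\ell+\sqrt{1-\tau^2}\,Z+\eps V\big)
=\frac1\pi\int_{-1/\eps}^{1/\eps}\frac{e^{\ii\tau t\ell}-1}{\ii t}\,e^{-(1-\tau^2)t^2/2}\chi(\eps t)\,dt .
\end{equation}
The second expression is Fourier inversion. We also need the identity, valid for integrable $Y$,
\begin{equation}\label{eq:haa}
\Ex|Y|=\frac2\pi\int_0^\infty\frac{1-\Ex\cos(tY)}{t^2}\,dt.
\end{equation}

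\begin{lemma}\label{lem:smooth}
We have $\big|\Ex|L|-\sqrt{2/\pi}\big|\le C\kappa$ and $\Ex\big[|\sigma_1(L)-\sign L|\cdot|L|(1+|L|)\big]\le C\kappa$.
\end{lemma}

\begin{proof}
By the symmetry of $V$, we have $\Ex|L+\eps V|-\Ex|L|=\Ex\max\{0,\eps|V|-|L|\}$. Conditioning on $V$ and using Lemma~\ref{lem:trace} bounds this by $C\eps^2$. The same holds with $Z$ in place of $L$. By \eqref{eq:haa} and \eqref{eq:char0}, $\Ex|L+\eps V|$ and $\Ex|Z+\eps V|$ differ by at most $C\kappa$. This proves the first estimate.

For the second, note that $|\sigma_1(\ell)-\sign\ell|\le\Pr[|\ell|\le\eps|V|]$. Conditioning on $V$ again gives the bound $C\eps^2\Ex[|V|(1+|V|)^2]$.
\end{proof}

\subsection{Bounds on the Higher Levels}\label{sec:local}

We first treat the smoothed sign function, and then all functions close to it.

\begin{lemma}\label{lem:high}
Let $\theta>0$ be below a sufficiently small absolute constant. Put $\Psi:=\sigma_\theta$ and $\beta:=\Ex\Psi'(L)$. Then:
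\begin{enumerate}
\item[(i)] $\sum_{k\ge2}\theta^k\|\sigma_1(L)^{=k}\|^2\le\frac2\pi(\arcsin\theta-\theta)+C\theta^2\kappa$.
\item[(ii)] $\sign(\ell)\Psi(\ell)\ge c\min\{\theta|\ell|,1\}$ and $|\Psi(\ell)-\beta\ell|\le C\theta^2|\ell|(1+|\ell|)$ for all $\ell$. Also, $\beta\le\theta\Ex|L|+C\theta\kappa$.
\item[(iii)] $\sum_{k\ge2}\theta^k\sigma_1(L)^{=k}=\Psi(L)-\beta L+\eta$, where $\sum_k2^k\|\eta^{=k}\|^2\le C\theta^4\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_k:=\frac1\pi\int t^{k-1}e^{-t^2/2}\chi(\eps t)\,dt$. For $k\ge1$ and $\tau,\tau'\in\{1,\theta\}$, insert \eqref{eq:sigma} into the inner product below and apply \eqref{eq:chark} at $(\tau s,\tau't)$. This gives
\begin{equation}\label{eq:inner}
\Big|\frac{\langle\sigma_\tau(L)^{=k},\sigma_{\tau'}(L)^{=k}\rangle}{(\tau\tau')^k}-\frac{J_k^2}{k!}\Big|
\le\kappa\Big(\frac Ck\Big)^k\Big(\int|t|^{k-1}e^{-t^2/8}\,dt\Big)^2\le C^k\kappa .
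\end{equation}

(i) For even $k$ we have $J_k=0$. For odd $k$, the bound $|\chi|\le1$ gives $J_k^2/k!\le\frac2\pi((k-2)!!)^2/k!$, which is the coefficient of $\theta^k$ in $\frac2\pi\arcsin\theta$. Now sum \eqref{eq:inner} with $\tau=\tau'=1$ and weights $\theta^k$.

(ii) The function $\Psi$ is odd, and $\Psi'(\ell)=2\theta q(\theta\ell)$, where $q$ is the density of $\sqrt{1-\theta^2}Z+\eps V$. For $\theta\le1/2$ and $\eps\le1$, we have $q\ge c$ on $[-1,1]$ and $|q'|\le C$ everywhere. This proves the first bound and shows that $|\Psi''|\le C\theta^2$. Hence $|\Psi'(\ell)-\beta|\le C\theta^2(|\ell|+1)$, and integrating gives the second bound. Finally, by \eqref{eq:sigma} and \eqref{eq:char0},
\[
\beta=\frac\theta\pi\int\varphi(\theta t)e^{-(1-\theta^2)t^2/2}\chi(\eps t)\,dt\le\theta\sqrt{2/\pi}+C\theta\kappa .
\]
Lemma~\ref{lem:smooth} now gives the third bound.

(iii) Define $\eta$ by the stated identity. Symmetry gives $\eta^{=0}=0$. For $k\ge2$, expand $\|\eta^{=k}\|^2=\|\theta^k\sigma_1(L)^{=k}-\Psi(L)^{=k}\|^2$ and apply \eqref{eq:inner} to each term. The main terms cancel, leaving $\|\eta^{=k}\|^2\le(C\theta^2)^k\kappa$.

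For $k=1$, we have $\eta^{=1}=\sum_i(\beta X_i-\Ex[\Psi(L)\mid\xi_i])$. Since $\Ex\Psi(L-X_i)=0$, Taylor's theorem gives
\[
\Ex[\Psi(L)\mid\xi_i]=X_i\Ex\Psi'(L-X_i)+O(\theta^2X_i^2)=\beta X_i+O\big(\theta^2(X_i^2+|X_i|\sqrt{v_i})\big).
\]
The summands of $\eta^{=1}$ are orthogonal, so $\|\eta^{=1}\|^2\le C\theta^4\kappa$. Summing over $k$ proves (iii).
\end{proof}

For a real function $u$ of $\xi$, define
\[
\mathcal Q_\theta(u):=\theta\,(\Ex[uL])^2+\sum_{k\ge2}\theta^k\|u^{=k}\|^2 .
\]

\begin{lemma}\label{lem:local}
There is an absolute constant $\delta_0>0$ with the following property. Let $|u|\le1$ and $\alpha:=\Ex|L|-\Ex[uL]$. If $\theta,\kappa,\alpha\le\delta_0$, then
\[
\mathcal Q_\theta(u)\le\frac2\pi\arcsin\theta+\theta\Big((\Ex|L|)^2-\frac2\pi\Big)+C\theta\kappa(\theta+\kappa).
\]
\end{lemma}

\begin{proof}
Put $w:=\sigma_1(L)-u$, $w_0:=\sign(L)-u$, and $D:=\Ex[|w_0|\min\{\theta|L|,1\}]$. Since $w_0L\ge0$, we have $\alpha=\Ex|w_0L|$. Lemmas~\ref{lem:trace} and~\ref{lem:smooth} give
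\[
\mathcal N:=\sum_k2^{-k}\|w^{=k}\|^2\le C(D/\theta+\kappa).
\]
By Lemma~\ref{lem:high}(iii),
\[
\sum_{k\ge2}\theta^k\|u^{=k}\|^2=\sum_{k\ge2}\theta^k\|\sigma_1(L)^{=k}\|^2+2\Ex[w(\beta L-\Psi(L))]-2\Ex[w\eta]+\sum_{k\ge2}\theta^k\|w^{=k}\|^2 .
\]
By Cauchy--Schwarz, the last two terms total at most $C\theta^2\sqrt{\kappa\mathcal N}+4\theta^2\mathcal N\le C(\theta D+\theta^2\kappa)$. In the second term, replacing $w$ by $w_0$ costs at most $C\theta^2\kappa$, by Lemmas~\ref{lem:smooth} and~\ref{lem:high}(ii). The latter also gives an absolute $c_1>0$ with
\[
\Ex[w_0(\beta L-\Psi(L))]\le\beta\alpha-c_1D\le\theta\alpha\Ex|L|+C\theta\kappa\alpha-c_1D .
\]
Now add $\theta(\Ex[uL])^2=\theta(\Ex|L|-\alpha)^2$. The terms $\pm2\theta\alpha\Ex|L|$ cancel. Using Lemma~\ref{lem:high}(i) and $2\kappa\alpha\le\kappa^2+\alpha^2$, we obtain
\[
\mathcal Q_\theta(u)\le\frac2\pi\arcsin\theta+\theta\Big((\Ex|L|)^2-\frac2\pi\Big)+C\theta\kappa(\theta+\kappa)+\big[C\theta\alpha^2+C\theta D-2c_1D\big].
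\]

It remains to show that the bracket is not positive. Write $\alpha=\alpha_1+\alpha_2$, where $\alpha_1$ is the part of $\Ex|w_0L|$ coming from $|L|\le1/\theta$. Then $\theta\alpha_1\le D$. By Cauchy--Schwarz, $\alpha_2^2\le\Ex[w_0^2\,\mathbf 1[|L|>1/\theta]]\le2D$. Therefore
\[
\theta\alpha^2\le2\theta\alpha_1^2+2\theta\alpha_2^2\le(2\alpha+4\theta)D.
\]
So the bracket is at most $(C\delta_0-2c_1)D$, which is nonpositive for small $\delta_0$.
\end{proof}

\subsection{The Loss Caused by Erasures}

Now let $(x,y)\sim\SBES_p^{\otimes n}$, and put $\theta:=\sqrt p$ and $z:=y/\theta$. Both $x$ and $z$ can serve as $\xi$. Their coordinates have fourth moments $1$ and $1/p$, respectively.

\begin{lemma}\label{lem:loss}
Let $p\le1/12$, let $a$ be a unit vector with $\max_i|a_i|\le2\theta$, and let $\kappa:=\sum_ia_i^4/p$. Then $\Ex|a\cdot z|\le\sqrt{2/\pi}-\kappa/1000$.
\end{lemma}

\begin{proof}
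The characteristic function of $a\cdot z$ is $\varphi(t)=\prod_i(1-pw_i)$, where $w_i:=1-\cos t_i$ and $t_i:=ta_i/\theta$. With $b:=|\sin(t_i/2)|$, we have $|t_i|/2\ge\arcsin b\ge b+b^3/6$ and $w_i=2b^2$. Hence $t_i^2/2\ge w_i+w_i^2/6$. Also $\log(1-pw_i)\ge-pw_i-p^2w_i^2$, and $\sum_ipt_i^2=t^2$. So, for every $t$,
\[
\log\varphi(t)+\frac{t^2}2\ge\Big(\frac16-p\Big)\sum_ipw_i^2\ge\frac1{12}\sum_ipw_i^2\ge0 .
\]
If $|t|\le1$, then $|t_i|\le2$, so $w_i\ge t_i^2/3$ and $\frac1{12}\sum_ipw_i^2\ge\kappa t^4/108$. By \eqref{eq:haa},
\[
\sqrt{2/\pi}-\Ex|a\cdot z|=\frac2\pi\int_0^\infty\frac{\varphi(t)-e^{-t^2/2}}{t^2}\,dt\ge\frac2\pi\int_0^1\frac{e^{-1/2}\kappa t^2}{108}\,dt\ge\frac\kappa{1000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
We start with (ii). Let $g:=\sign\Ex[f\mid y]$ and $\hat g(S):=\Ex[g\prod_{i\in S}z_i]$. The monomials in $z$ are orthonormal, and $\sum_{|S|=k}\hat g(S)^2\le\|g^{=k}\|^2$. Since $\Ex f=0$,
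\begin{equation}\label{eq:expand}
\Phi_p[f]=\sum_{S\ne\emptyset}\theta^{|S|}\hat f(S)\hat g(S)\le\theta\sum_i\hat f(i)\hat g(i)+\theta^2 .
\end{equation}
Let $\lambda:=(\sum_i\hat g(i)^2)^{1/2}$. If $\lambda\le1/2$, then $\Phi_p[f]\le\theta/2+\theta^2$. This suffices for small $p$, because $1/2<2/\pi$ and $\theta\le\arcsin\theta$.

Otherwise, put $a_i:=\hat g(i)/\lambda$ and $\kappa:=\sum_ia_i^4/p$. Since $|\hat g(i)|\le\Ex|z_i|=\theta$, we have $|a_i|\le2\theta$. Thus $1/(np)\le\kappa\le4$. Let $L_x:=a\cdot x$ and $L_z:=a\cdot z$, whose fourth-moment parameters are $p\kappa$ and $\kappa$. By the choice of $a$,
\[
\Ex[gL_z]=\lambda,\qquad\sum_i\hat f(i)\hat g(i)=\Ex[fL_x]\,\Ex[gL_z].
\]
Lemmas~\ref{lem:smooth} and~\ref{lem:loss} give
\begin{equation}\label{eq:two}
\Ex|L_x|\le\sqrt{2/\pi}+Cp\kappa,\qquad\Ex|L_z|\le\sqrt{2/\pi}-\kappa/1000 .
\end{equation}
Put $\alpha_f:=\Ex|L_x|-\Ex[fL_x]\ge0$ and $\alpha_g:=\Ex|L_z|-\lambda\ge0$. We choose an absolute constant $\delta\le\delta_0$ in the first case below, and then choose $p_0\le\delta^2$ in the second.

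\emph{Case 1: $\kappa,\alpha_f,\alpha_g\le\delta$.} Apply the AM--GM inequality to $\Ex[fL_x]\Ex[gL_z]$ and to each term with $|S|\ge2$ in \eqref{eq:expand}. Then apply Lemma~\ref{lem:local} in each of the two spaces, followed by \eqref{eq:two}:
\[
\Phi_p[f]\le\frac{\mathcal Q_\theta(f)+\mathcal Q_\theta(g)}2\le\frac2\pi\arcsin\theta-\frac{\theta\kappa}{4000}+C\theta\kappa(\theta+\kappa).
\]
Fix $\delta$ so small that the last term is at most $\theta\kappa/8000$. Since $\kappa\ge1/(np)$, (ii) follows.

\emph{Case 2: $\max\{\kappa,\alpha_f,\alpha_g\}>\delta$.} By \eqref{eq:two} and $1/2\le\lambda\le1$,
\[
\lambda\Ex[fL_x]\le\lambda\sqrt{2/\pi}+Cp-\frac{\alpha_f}2\le\frac2\pi+Cp-\frac12\Big(\frac\kappa{1000}+\alpha_g+\alpha_f\Big).
\]
So \eqref{eq:expand} gives $\Phi_p[f]\le\theta(2/\pi-\delta/2000+C\theta)$. This proves (ii) once $p_0$ is small enough.

For (i), let $f=\sign(w_0+w\cdot x)$, and let $\tilde f(x_0,x):=x_0f(x_0x)=\sign(w_0x_0+w\cdot x)$. This is an unbiased LTF. Its Fourier expansion is that of $f$ with each even monomial multiplied by $x_0$, so $\Stab_\rho[f]\ge\Stab_\rho[\tilde f]$. By Lemma~\ref{lem:reflect} and (ii),
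\[
\Stab_\rho[\tilde f]=1-2\Phi_p[\tilde f]>1-\frac4\pi\arcsin\sqrt p=\frac2\pi\arcsin\rho .
\]

Finally, $\sign(\sum_ix_i)$ and $\sign(\sum_iy_i)$ have mean zero, and by the central limit theorem their correlation tends to $\frac2\pi\arcsin\sqrt p$. Together with (ii), this determines $\rho^\star(\SBES_p)$.
\end{proof}

\section{The Cases \texorpdfstring{$n=5$ and $n=7$}{n=5 and n=7} (End of the Proof of Theorem~\ref{thm:exact})}\label{sec:small}

We return to the notation of Section~\ref{sec:exact}, with $r\le r_n$.

\paragraph{Derivation for $n=5$.}
Here we pair level $k$ with level $5-k$. Sum \eqref{eq:abs} over all $y$ whose support is $S$ or $[5]\setminus S$. In Fourier terms, the sum of $|F(y)|$ over these $y$ is at most
\[
32\Big(1+\sum_{|T|\text{ even}}(-1)^{|T\cap S|}\hat f(T)^2\Big).
\]
The corresponding sum of $|M(y)|$ is exactly $32$, by the equality case of Lemma~\ref{lem:reflect}. Summing over $|S|=1$ and over $|S|=2$ gives
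\begin{equation}\label{eq:comp}
\Delta_1+\Delta_4\le16(W^2-3W^4),\qquad\Delta_2+\Delta_3\le16(2W^4-2W^2).
\end{equation}

Call $x\in E$ \emph{unpaired} if $-x\notin E$, and let $\nu$ be the number of unpaired points. Then $W^2+W^4=\Pr[f(x)=f(-x)]=\nu/16$. Let $\nu_\pm$ count the unpaired central points of $E_\pm$. Since $|E_+|=|E_-|$, we have $|\nu_+-\nu_-|\le|U|$. Match $\min\{\nu_+,\nu_-\}$ of these points in $E_+$ with as many in $E_-$. Two matched points are not antipodal, so they lie in a common $Q_y$ with $|y|=2$ and $s(y)=0$. Each such $Q_y$ contains at most $\min\{N_+(y),N_-(y)\}$ matched pairs. Hence $K\ge\min\{\nu_+,\nu_-\}$, and so $\nu\le2|U|+2K$.

By \eqref{eq:level1} and Lemma~\ref{lem:levels},
\[
4\Delta_1+\Delta_2\le-4m-12|U|+4m+10|U|-2K\le-\nu .
\]
Combining this with \eqref{eq:comp} and $r<2/3$, we get
\begin{align*}
\sum_kr^k\Delta_k&=(r-r^4)\Delta_1+(r^2-r^3)\Delta_2+r^3(\Delta_2+\Delta_3)+r^4(\Delta_1+\Delta_4)\\
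&\le r(1-r)(1-3r+r^2)\Delta_1+r^2(1-r)(4\Delta_1+\Delta_2)+r^3(2-3r)\nu\\
&\le r(1-r)(1-3r+r^2)\Delta_1-r^2(1-3r+3r^2)\nu .
\end{align*}
The last term is never positive. Since $\Delta_1<0$, the first term is negative for $r<r_5$ and zero at $r_5$. This settles $n=5$.

\paragraph{Derivation for $n=7$.}
We use \eqref{eq:master}, with $r<0.126$ and $G/r=18r^2+12r^4$. The bound $c_k(x)\le\binom7k$ gives $R(x)<3.6$, which is enough when $|s(x)|\ge5$. By symmetry, it remains to consider $x\in E_+$ with $s(x)=3$. We may assume that its positive coordinates are $1,\dots,5$.

Call a pair $\{i,j\}\subseteq[5]$ \emph{bad} if $\Ex[f\mid x_i=x_j=1]<0$, and let $b\le10$ be the number of bad pairs. The definition of the charges gives $c_2(x)=1+2b$ and $c_3(x)\le25$. If $b\le8$, then
\[
R(x)\le17r+25r^2+35r^3+21r^4+7r^5+18r^2+12r^4<2.91<3.
\]
So \eqref{eq:master} finishes the proof unless some such $x$ has $b\ge9$. In that case we bound $\Phi_p[f]$ directly.

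Let $A:=\sum_{i\le5}\hat f(i)$. Every bad pair has $|\hat f(\{i,j\})|>\hat f(i)+\hat f(j)$. Any nine pairs in $[5]$ cover each index at least three times. Cauchy--Schwarz thus gives $3A\le3\sqrt{W^2}$, that is, $W^2\ge A^2$. Also, $\hat f(6)+\hat f(7)\le\Ex|x_6+x_7|=1$.

Let $\psi_k$ be the average of $|\Ex[f\mid y]|$ over $|y|=k$. Cauchy--Schwarz and Parseval give $\psi_k^2\le\sum_{j\ge1}W^j\binom kj/\binom7j$. Hence
\[
7\psi_1\le A+1,\qquad\psi_2^2\le\frac{6W^1+W^2}{21}\le\frac{6-5A^2}{21},\qquad\psi_3^2\le\frac37 .
\]
For $\Maj_7$, the corresponding averages are $\frac5{16},\frac5{16},\frac12$ for $k=1,2,3$. They are at least $\frac12$ for larger $k$, by Jensen's inequality. Cauchy--Schwarz also gives $A+r\sqrt{21(6-5A^2)}\le\sqrt{6/5+126r^2}$. Therefore
\begin{align*}
\frac{\Phi_p[f]-\Phi_p[\Maj_7]}{r(1-p)^7}\le{}&\sqrt{\tfrac65+126r^2}+1-\frac{35+105r}{16}\\
&+35r^2\Big(\sqrt{\tfrac37}-\tfrac12\Big)+\frac{35r^3+21r^4+7r^5}2 .
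\end{align*}
The right side is convex for $r\ge0$, and it is below $-0.09$ at both $r=0$ and $r=0.126$. So the gap is negative throughout this range, which completes the proof of Theorem~\ref{thm:exact}.\qed

\end{document}
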